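\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oO}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of Gaussian Gamma-convergence]{A short proof of the
Gamma-convergence of the fractional Gaussian perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Carbotti, Cito, La Manna and Pallara
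on the $\Gamma$-limit, as $s\to1^-$, of the fractional Gaussian $s$-perimeter. The
lower bound follows from Taylor's formula for one explicit test function along a
rotation of $\R^N\times\R^N$. The recovery sequence consists of level sets of smooth
functions. No kernel estimates and no geometric measure theory are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The Euclidean fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS},
multiplied by $1-s$, tends to a multiple of the classical perimeter as $s\to1^-$.
The pointwise statement goes back to \cite{BBM,Davila}. Convergence in the sense of
$\Gamma$-limits is due to Ponce \cite{Ponce} for the underlying seminorms and to
Ambrosio, De Philippis and Martinazzi \cite{ADM} for perimeters relative to a domain;
see \cite{GS,DM} for recent general frameworks. In Gauss space, De Rosa and La Manna
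\cite{DL} treated the Euclidean kernel with Gaussian weights, while Carbotti, Cito,
La Manna and Pallara \cite{CCLP} treated the perimeter associated with the fractional
Ornstein--Uhlenbeck operator, which originates in \cite{NPS}. This note concerns the
latter.

Let $\gamma$ be the standard Gaussian measure on $\R^N$, $N\ge1$. For $t>0$ and
$s\in(0,1)$, the Mehler kernel and the fractional kernel are
\begin{align*}
M_t(x,y)&:=\frac{1}{(1-e^{-2t})^{N/2}}
\exp\left(-\frac{e^{-2t}|x|^2-2e^{-t}x\cdot y+e^{-2t}|y|^2}{2(1-e^{-2t})}\right),\\
K_s(x,y)&:=\int_0^\infty\frac{M_t(x,y)}{t^{1+s/2}}\,dt.
\end{align*}
Write $L_s(A,B):=\int_A\int_BK_s(x,y)\,d\gamma(y)\,d\gamma(x)$. For a measurable set
$E$ and an open set $\Omega$, the fractional Gaussian perimeter and its local part are
\begin{align*}
P_s^{\gamma}(E;\Omega)&:=P_s^{\gamma,L}(E;\Omega)
+L_s(E\cap\Omega,E^c\cap\Omega^c)+L_s(E\cap\Omega^c,E^c\cap\Omega),\\
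P_s^{\gamma,L}(E;\Omega)&:=L_s(E\cap\Omega,E^c\cap\Omega).
\end{align*}
With $\dv_\gamma\varphi:=\dv\varphi-x\cdot\varphi$, the Gaussian perimeter, normalised
as in \cite{CCLP}, is $P^\gamma(E;\Omega):=\sqrt{2\pi}\,V(E;\Omega)$, where
\begin{equation}\label{eq:V}
V(E;\Omega):=\sup\left\{\int_E\dv_\gamma\varphi\,d\gamma:\
\varphi\in C_c^\infty(\Omega;\R^N),\ \|\varphi\|_\infty\le1\right\}.
\end{equation}
We say that $\Omega$ has \emph{continuous boundary} if near each point of
$\partial\Omega$, in suitable orthonormal coordinates, it coincides with a set
$\{x_N>f(x_1,\dots,x_{N-1})\}$ with $f$ continuous.

\begin{mtheorem}[$\Gamma$-convergence]
Let $\Omega\subseteq\R^N$ be open, let $E\subseteq\R^N$ be measurable and let
$s_n\to1^-$. Whenever $\chi_{E_n}\to\chi_E$ in $L^1_{\rm loc}(\R^N)$,
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\,(1-s_n)P_{s_n}^{\gamma,L}(E_n;\Omega)\ge
\frac{\sqrt2}{\pi}P^\gamma(E;\Omega).
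\end{equation}
If $\Omega$ has continuous boundary, there are sets $E_n$ with $\chi_{E_n}\to\chi_E$
in $L^1_{\rm loc}(\R^N)$ and
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\,(1-s_n)P_{s_n}^{\gamma}(E_n;\Omega)\le
\frac{\sqrt2}{\pi}P^\gamma(E;\Omega).
\end{equation}
\end{mtheorem}

For connected $\Omega$ with Lipschitz boundary this is the Main Theorem of
\cite{CCLP}. Here $\Omega$ may be unbounded, $P^\gamma(E;\Omega)$ may be infinite, and
$E$ is arbitrary outside $\Omega$.

The proof in \cite{CCLP} follows the scheme of \cite{ADM}. Its lower bound combines
estimates of $K_s$ on small cubes, a blow-up at the reduced boundary, a covering
theorem, a gluing construction and the fractional Gaussian isoperimetric inequality.
Its upper bound needs a separate analysis of polyhedra and the density of polyhedra
transversal to $\partial\Omega$, a delicate matter recently revisited in \cite{CCLPS}.
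We use none of these. We write the fractional perimeter as an average over rotations
of $\R^N\times\R^N$, and we attach to each vector field $\varphi$ in \eqref{eq:V} an
explicit function of two variables, given in \eqref{eq:Phi}. Testing against this
function gives a lower bound with the sharp constant and with an error independent of
the set, so that \eqref{eq:liminf} is immediate. For \eqref{eq:limsup} we compute the
limit on smooth functions, local and nonlocal parts together, and take level sets.

Several ideas are borrowed. The rotation is that of Maurey and Pisier \cite{Pisier},
which Ledoux \cite{Ledoux} used to bound the Gaussian heat content of a set by its
perimeter; Neeman \cite{Neeman} proved a near converse on the whole space by smoothing.
Moving a difference quotient onto a test function is already done in \cite{BBM}. The
closest precedent we know for our lower bound is the treatment of the Euclidean heat
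content by Laux and Otto \cite[Lemma 3]{LO}, where test functions depend on both the
point and the increment. The passage from functions to sets through a coarea formula
is standard \cite{Visintin,CGL}, and so is mollification after an inward translation
\cite[Theorem 3.22]{AF}. What we add is the test function \eqref{eq:Phi} and the
observation that, with it, these devices suffice. No result of the works cited is used
in the proof.

Section \ref{sec:prel} contains the representation by rotations
(Subsection \ref{ss:rot}), the estimates for small angles (Subsection \ref{ss:est})
and an approximation lemma (Subsection \ref{ss:approx}). The Main Theorem is deduced
in Section \ref{sec:proof}.

\section{Notation and preliminary results}\label{sec:prel}

The letter $\gamma$ also stands for the density $(2\pi)^{-N/2}e^{-|x|^2/2}$. Integrals
with no domain are over the whole space. Null sets affect none of the perimeters, so we
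take all sets and functions to be Borel.

\subsection{The fractional perimeter as an average over rotations}\label{ss:rot}

For $u:\R^N\to[0,1]$ and $S\subseteq\R^N\times\R^N$ let
\[
J_s(u;S):=\frac12\iint_S|u(x)-u(y)|\,K_s(x,y)\,d\gamma(y)\,d\gamma(x),
\]
and put $\Sigma:=\{(x,y):x\in\oO\text{ or }y\in\oO\}$. Since $K_s$ is symmetric,
\begin{equation}\label{eq:PJ}
P_s^{\gamma,L}(E;\Omega)=J_s(\chi_E;\Omega\times\Omega),\qquad
P_s^\gamma(E;\Omega)\le J_s(\chi_E;\Sigma).
\end{equation}
The measure $m:=\gamma\otimes\gamma$ is invariant under the rotations
\[
R_\theta(x,z)=(x_\theta,z_\theta):=(x\cos\theta+z\sin\theta,\ z\cos\theta-x\sin\theta).
\]
We set
\[
G_{u,S}(\theta):=\int|u(x)-u(x_\theta)|\,\chi_S(x,x_\theta)\,dm(x,z)\in[0,1].
\]
Completing the square shows that $M_t(x,y)\,d\gamma(y)$ is the Gaussian measure with
mean $e^{-t}x$ and covariance $(1-e^{-2t})I$. For $\theta=\arccos e^{-t}$, this is the
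image of $\gamma$ under $z\mapsto x_\theta$. Hence, by Tonelli's theorem,
\begin{equation}\label{eq:rep}
(1-s)J_s(u;S)=A_s[G_{u,S}],\qquad\text{where}\quad
A_s[g]:=\frac{1-s}{2}\int_0^\infty\frac{g(\arccos e^{-t})}{t^{1+s/2}}\,dt.
\end{equation}
In the limit, $A_s$ sees only the slope at the origin.

\begin{lemma}\label{lem:abel}
If $g:(0,\pi/2)\to[0,\infty)$ is bounded and $g(\theta)/\theta\to a\in\R$ as
$\theta\to0^+$, then $A_s[g]$ is finite and $A_s[g]\to\sqrt2\,a$ as $s\to1^-$.
\end{lemma}

\begin{proof}
As $\arccos e^{-t}\sim\sqrt{2t}$ for $t\to0^+$, given $\eps>0$ there is $\delta>0$ such
that $|g(\arccos e^{-t})-a\sqrt{2t}|\le\eps\sqrt t$ on $(0,\delta)$. Splitting the
integral at $\delta$ gives
\[
\left|A_s[g]-\sqrt2\,a\,\delta^{\frac{1-s}2}\right|\le
\eps\,\delta^{\frac{1-s}2}+\frac{1-s}{s}\,\delta^{-\frac s2}\sup g.
\]
Let $s\to1^-$ and then $\eps\to0^+$.
\end{proof}

\subsection{Estimates for small angles}\label{ss:est}

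In this subsection $\Omega$ is any open set. The first estimate is the core of the
proof.

\begin{lemma}[Estimate from below]\label{lem:below}
Let $\varphi\in C_c^\infty(\Omega;\R^N)$ with $\|\varphi\|_\infty<1$. There is
$C=C(N,\Omega,\varphi)$ such that, for all $u:\R^N\to[0,1]$ and $\theta\in(0,\pi/2)$,
\[
G_{u,\Omega\times\Omega}(\theta)\ge
\sqrt{\frac2\pi}\;\theta\int u\,\dv_\gamma\varphi\,d\gamma-C\theta^2.
\]
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{eq:Phi}
\Phi(x,z):=\sqrt{\frac2\pi}\int_0^{p(x)\cdot z}e^{-r^2/2}\,dr,\qquad
p:=\frac{\varphi}{\sqrt{1-|\varphi|^2}}.
\end{equation}
Then $|\Phi|\le1$, and $\Phi(x,z)=0$ for $x\notin\supp\varphi$. Moreover $\Phi$ is
smooth and its derivatives grow at most polynomially, which justifies the computations
below. Integrating by parts in $z$ and evaluating a one-dimensional Gaussian integral,
we find
\[
\int z\,\Phi\,d\gamma(z)=\int\nabla_z\Phi\,d\gamma(z)
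=\sqrt{\frac2\pi}\;p\int e^{-(p\cdot z)^2/2}\,d\gamma(z)
=\sqrt{\frac2\pi}\,\frac{p}{\sqrt{1+|p|^2}}=\sqrt{\frac2\pi}\;\varphi.
\]
Therefore the generator $T:=z\cdot\nabla_x-x\cdot\nabla_z$ of the rotations $R_\theta$
satisfies
\begin{equation}\label{eq:T}
\int T\Phi\,d\gamma(z)=\dv_x\int z\,\Phi\,d\gamma(z)-x\cdot\int\nabla_z\Phi\,d\gamma(z)
=\sqrt{\frac2\pi}\,\dv_\gamma\varphi.
\end{equation}
Taylor's formula in the angle reads
\[
\Phi-\Phi\circ R_{-\theta}=\theta\,T\Phi-\int_0^\theta(\theta-r)\,(T^2\Phi)\circ R_{-r}\,dr.
\]
Using the invariance of $m$, the bound $|u|\le1$ and \eqref{eq:T}, we obtain
\begin{equation}\label{eq:test}
\begin{split}
\int\big(u(x)-u(x_\theta)\big)\Phi\,dm
&=\int u(x)\big(\Phi-\Phi\circ R_{-\theta}\big)\,dm\\
&\ge\sqrt{\frac2\pi}\;\theta\int u\,\dv_\gamma\varphi\,d\gamma
-\frac{\theta^2}2\int|T^2\Phi|\,dm.
\end{split}
\end{equation}
Finally, take $d>0$ such that $B_d(x)\subseteq\Omega$ for all $x\in\supp\varphi$. If
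$\Phi(x,z)\ne0$, then either $x$ and $x_\theta$ both lie in $\Omega$, or
$|x_\theta-x|\ge d$. So the left-hand side of \eqref{eq:test} is at most
$G_{u,\Omega\times\Omega}(\theta)+m\{|x_\theta-x|\ge d\}$, and
\[
m\{|x_\theta-x|\ge d\}\le\frac1{d^2}\int|x_\theta-x|^2\,dm
=\frac{2N(1-\cos\theta)}{d^2}\le\frac{N\theta^2}{d^2}.\qedhere
\]
\end{proof}

\begin{lemma}[Limit on smooth functions]\label{lem:smooth}
If $v\in C_c^\infty(\R^N;[0,1])$, then
\[
\lim_{s\to1^-}(1-s)J_s(v;\Sigma)=\frac2{\sqrt\pi}\int_{\oO}|\nabla v|\,d\gamma.
\]
\end{lemma}

\begin{proof}
Fix $(x,z)$ and let $\theta\to0^+$. The quotient $|v(x)-v(x_\theta)|/\theta$ is bounded
by $\|\nabla v\|_\infty(|x|+|z|)$ and tends to $|\nabla v(x)\cdot z|$. Also,
$\chi_\Sigma(x,x_\theta)\to\chi_{\oO}(x)$ because $\oO$ is closed. By dominated
convergence,
\[
\frac{G_{v,\Sigma}(\theta)}{\theta}\to
\int_{\oO}\int|\nabla v(x)\cdot z|\,d\gamma(z)\,d\gamma(x)
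=\sqrt{\frac2\pi}\int_{\oO}|\nabla v|\,d\gamma.
\]
Now apply \eqref{eq:rep} and Lemma \ref{lem:abel}.
\end{proof}

\subsection{Approximation up to the boundary}\label{ss:approx}

If $\Omega$ has continuous boundary, every $x_0\in\R^N$ has an open neighbourhood $U$
and a vector $b$ such that
\begin{equation}\label{eq:segment}
(\oO\cap U)+\tau b\subseteq\Omega\qquad\text{for all }\tau\in(0,1].
\end{equation}
Indeed, for $x_0\notin\partial\Omega$ take $b=0$ and $U=\Omega$ or
$U=\R^N\setminus\oO$. If $x_0\in\partial\Omega$ and $\Omega$ coincides with
$\{x_N>f\}$ in $B_{2r}(x_0)$, take $U=B_r(x_0)$ and $b=re_N$. This is the only property
of $\partial\Omega$ that we use.

\begin{lemma}\label{lem:approx}
Let $\Omega$ have continuous boundary and let $V:=V(E;\Omega)<\infty$. For every
$\eps>0$ there is $v\in C_c^\infty(\R^N;[0,1])$ such that
\[
\int|v-\chi_E|\,d\gamma<\eps,\qquad\int_{\oO}|\nabla v|\,d\gamma<V+\eps.
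\]
\end{lemma}

\begin{proof}
Choose $\zeta\in C_c^\infty(\R^N;[0,1])$ with
$\int(1-\zeta+|\nabla\zeta|)\,d\gamma<\eps$. By a partition of unity, $\zeta$ is a
finite sum $\sum_i\zeta_i$ with $0\le\zeta_i\in C_c^\infty(U_i)$, where $U_i$ and $b_i$
satisfy \eqref{eq:segment}. Let $D_i:=\oO\cap\supp\zeta_i$. For each integer $k\ge1$,
the set $D_i+b_i/k$ is a compact subset of $\Omega$. So there is a smooth probability
density $\rho_{i,k}$, supported in $B_{1/k}(b_i/k)$, with
$D_i+\supp\rho_{i,k}\subseteq\Omega$. Set
\[
u_{i,k}(x):=\int_E\rho_{i,k}(y-x)\,dy,\qquad
v_k:=\sum_i\zeta_iu_{i,k},\qquad w_k:=\sum_i\zeta_i\nabla u_{i,k}.
\]
Then $v_k\in C_c^\infty(\R^N;[0,1])$. The supports of $\rho_{i,k}$ shrink to the origin
as $k\to\infty$, so $u_{i,k}\to\chi_E$ in $L^1_{\rm loc}(\R^N)$. Hence
\[
v_k\to\zeta\chi_E,\qquad
\nabla v_k-w_k=\sum_iu_{i,k}\nabla\zeta_i\to\chi_E\nabla\zeta\qquad\text{in }L^1(\gamma).
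\]
By the choice of $\zeta$, the function $v=v_k$ works for large $k$ once we show that
\begin{equation}\label{eq:w}
\limsup_{k\to\infty}\int_{\oO}|w_k|\,d\gamma\le V.
\end{equation}

Let $\xi_k:=w_k/|w_k|$ on $\oO\cap\{w_k\ne0\}$ and $\xi_k:=0$ elsewhere, and put
$\psi_k:=\sum_i\rho_{i,k}*(\gamma\zeta_i\xi_k)$. Since $\gamma\zeta_i\xi_k$ vanishes
outside $D_i$, we have $\psi_k\in C_c^\infty(\Omega;\R^N)$. By Fubini's theorem and
\eqref{eq:V},
\[
\int_{\oO}|w_k|\,d\gamma=\sum_i\int\gamma\zeta_i\xi_k\cdot\nabla u_{i,k}\,dx
=-\int_E\dv\psi_k\,dy=-\int_E\dv_\gamma(\psi_k/\gamma)\,d\gamma
\le V\,\|\psi_k/\gamma\|_\infty.
\]
Now $|\psi_k|\le\sum_i\rho_{i,k}*(\gamma\zeta_i)$. These sums converge uniformly to
$\gamma\zeta\le\gamma$, and they are supported in a fixed ball, where $\gamma$ is
bounded away from zero. Thus $\limsup_k\|\psi_k/\gamma\|_\infty\le1$, and \eqref{eq:w}
follows.
\end{proof}

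\section{Proof of the Main Theorem}\label{sec:proof}

Put $\ell:=\frac{\sqrt2}{\pi}P^\gamma(E;\Omega)=\frac2{\sqrt\pi}V(E;\Omega)$.

\begin{proof}[\textbf{Liminf inequality}]
Fix $\varphi$ as in Lemma \ref{lem:below} and apply $A_{s_n}$ to the estimate of that
lemma with $u=\chi_{E_n}$. In view of \eqref{eq:PJ} and \eqref{eq:rep}, this gives
\[
(1-s_n)P_{s_n}^{\gamma,L}(E_n;\Omega)\ge
\sqrt{\frac2\pi}\,A_{s_n}[\theta]\int_{E_n}\dv_\gamma\varphi\,d\gamma
-C\,A_{s_n}[\theta^2].
\]
By Lemma \ref{lem:abel}, $A_{s_n}[\theta]\to\sqrt2$ and $A_{s_n}[\theta^2]\to0$. Since
$\dv_\gamma\varphi$ is bounded and compactly supported, the right-hand side tends to
$\frac2{\sqrt\pi}\int_E\dv_\gamma\varphi\,d\gamma$. By homogeneity, the supremum of this
quantity over $\|\varphi\|_\infty<1$ is $\ell$, finite or not. This proves
\eqref{eq:liminf}.
\end{proof}

\begin{proof}[\textbf{Limsup inequality}]
If $\ell=\infty$, take $E_n=E$. Otherwise, Lemmas \ref{lem:approx} and
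\ref{lem:smooth} provide functions $v_k\in C_c^\infty(\R^N;[0,1])$ and numbers
$\sigma_k\in(0,1)$, strictly increasing to $1$, such that
\[
(1-s)J_s(v_k;\Sigma)+k\int|v_k-\chi_E|\,d\gamma<\ell+\frac1k
\qquad\text{for all }s\in[\sigma_k,1).
\]
For $a,b\in[0,1]$ we have
$|a-b|=\int_0^1|\chi_{\{a>\tau\}}-\chi_{\{b>\tau\}}|\,d\tau$. By Tonelli's theorem, the
left-hand side above therefore equals
\[
\int_0^1\Big[(1-s)J_s(\chi_{\{v_k>\tau\}};\Sigma)
+k\,\gamma\big(\{v_k>\tau\}\triangle E\big)\Big]\,d\tau.
\]
Discard the finitely many $n$ with $s_n<\sigma_1$, and define $k_n$ by
$\sigma_{k_n}\le s_n<\sigma_{k_n+1}$, so that $k_n\to\infty$. For $k=k_n$ and $s=s_n$,
the integrand is smaller than $\ell+1/k_n$ at some $\tau_n\in(0,1)$. By \eqref{eq:PJ},
the set $E_n:=\{v_{k_n}>\tau_n\}$ satisfies
\[
(1-s_n)P_{s_n}^\gamma(E_n;\Omega)+k_n\,\gamma(E_n\triangle E)<\ell+\frac1{k_n}.
\]
This gives both \eqref{eq:limsup} and $\gamma(E_n\triangle E)\to0$, and the latter
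implies $\chi_{E_n}\to\chi_E$ in $L^1_{\rm loc}(\R^N)$.
\end{proof}

\begin{remark}
Some assumption on $\partial\Omega$ is necessary for \eqref{eq:limsup}. If
$\Omega=\{x_1\ne0\}$ and $E=\{x_1>0\}$, then $P^\gamma(E;\Omega)=0$ and
$P^\gamma(E;\R^N)=1$. But $P_s^\gamma(\cdot\,;\Omega)=P_s^{\gamma,L}(\cdot\,;\R^N)$, so
\eqref{eq:liminf} in $\R^N$ rules out a recovery sequence.
\end{remark}

\end{document}
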